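# The limit law of the number of fixed points of random Boolean networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** A random Boolean network with $N$ variables, $M$ of them regulated, has on average $2^{N-M}$ fixed points. Outside the frozen phase, the fluctuations around this value have been studied through their first two moments. We determine the whole limit distribution for a general class of sparse ensembles. With a positive fraction of external inputs, the number of fixed points divided by its mean converges to an explicit product over short directed cycles. For networks of XOR and AND-OR functions this proves that the annealed entropy is exact up to a random term of order one. In the chaotic phase without external inputs, which includes Kauffman's model for every $K\ge3$, the limit is a mixed compound Poisson law. In both cases we obtain all the moments.

## 1. Introduction

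Random Boolean networks were proposed by Kauffman [1] as a model of gene regulation. Their dynamics has a frozen and a chaotic phase [2]. Their fixed points can be studied as the solutions of a constraint satisfaction problem [3], and the first question is then how many there are. We call this number $Z$.

Leone, Pagnani, Parisi and Zagordi [4] considered $M=\alpha N$ functions of two inputs, a fraction $X$ of XOR type and the rest of AND-OR type. They found $\mathbb EZ=2^{N-M}$ and, for $\alpha<1$, that $\mathbb EZ^2/(\mathbb EZ)^2$ tends to a constant $C(\alpha,X)$. Since this constant generally exceeds one, the exactness of the annealed entropy remained a conjecture. They also left open the constants $C^{(n)}$ for the higher moments, and conjectured that $C^{(n)}\to1$ as $n\to0$.

The closest recent work is that of Marcus, Turner, Bunin and Derrida [5], on networks with $M=N$. They obtain the full distribution of $Z$ in the frozen phase. In the chaotic phase they compute two moments, and find that fixed points form clusters whose members differ only near short cycles. They point out that their method for the distribution does not work in that phase. The pure XOR case is a problem of linear algebra, whose limiting co-rank was studied by Cooper and Frieze [6].

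The aim of this work is to obtain the distribution in both open regimes. The main new step is a classification of the saddle points of the $n$th moment, for every $n$. We combine it with the small subgraph conditioning method of Robinson and Wormald [7] and Janson [8]. That method has given limit laws for symmetric constraint satisfaction problems with uniform marginals [9]. Here the marginals vary from site to site, and for $M=N$ the number of solutions stays bounded, so that cycles determine only the parameters of a further Poisson fluctuation.

Section 2 defines the model and section 3 the limiting objects. The results are stated in section 4. In section 5 we compute the moments, and in section 6 we deduce the distributions. Two technical estimates are proved in the appendices.

## 2. Definition of the model

There are $N$ spins $x_i\in\{\pm1\}$. Of these, $M$ are *regulated* and $L=N-M$ are *free*, and $M/N\to\alpha\in(0,1]$. Each regulated variable $i$ independently draws a Boolean function $f_i$ from a fixed law $\pi$. It then draws the inputs of $f_i$ independently and uniformly among all $N$ variables. We put an arc from each input to $i$. A fixed point is a configuration with $x_i=f_i(\text{inputs of }i)$ for every regulated $i$.

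The number $K$ of inputs may be random, with mean $\kappa$ and all moments finite. We assume that $\pi$ charges a non-constant function and is invariant under negation of any input and of the output. Given input invariance, output invariance is no restriction, since it is produced by a random change of variables $x_i\to\pm x_i$. It gives $\mathbb EZ=2^L$.

We identify $f$ with its multilinear expansion $\sum_S\hat f(S)\prod_{j\in S}x_j$ and set

$$\xi(z)=\mathbb E\sum_S\hat f(S)^2z^{|S|},\qquad s=\xi'(1).$$

If two configurations have overlap $z$, the outputs of a random function of random inputs have mean overlap $\xi(z)$. The chaotic phase is $s>1$. A *parity* is a function $\pm\prod_{j\in S}x_j$, with $S$ possibly empty. A function is *odd* if $f(-x)=-f(x)$. Throughout we assume:

**(H)** Either $\alpha<1$; or $\alpha=1$, $s>1$, and $\pi$ is supported neither on parities alone nor on odd functions alone.

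On $[0,1]$ the function $\alpha\xi(z)-z$ is convex, non-negative at $0$ and negative just below $1$. Its smallest root $q$ therefore satisfies

$$q<1,\qquad \lambda:=\alpha\xi'(q)<1,\qquad \alpha\xi(z)<z\quad(q<z<1).\tag{1}$$

There is no root in $[-1,0)$. Indeed, there $\alpha\xi(z)\ge\alpha\xi_{\rm odd}z>z$, where $\xi_{\rm odd}$ is the sum of the odd coefficients of $\xi$.

Two families are of special interest.

- **Kauffman's model.** Here $M=N$ and $f$ is uniform given $K$, so $\xi(z)=\mathbb E[((1+z)/2)^K]$. Condition (H) holds for $\kappa>2$. This covers fixed $K\ge3$ and the chaotic Poisson ensemble used for the calculations in [5].
- **The model of [4].** Here $K=2$. As in the moment calculation of [4], each function is independently of XOR type with probability $X$ and of AND-OR type otherwise. Thus $\xi(z)=Xz^2+(1-X)(1+z)^2/4$. The network is conditioned to be *simple*, meaning that it has no repeated inputs and no self-inputs.

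## 3. Methods: magnetizations and short cycles

### 3.1 The magnetization

The *upstream tree* $\mathcal T$ is defined recursively. With probability $1-\alpha$ its root is free. Otherwise the root carries a function $f\sim\pi$ whose inputs are the roots of independent copies of $\mathcal T$.

Start from $m^{(0)}=0$ everywhere. Iterate $m^{(t+1)}=f(m^{(t)}_1,\dots,m^{(t)}_K)$ at regulated vertices, keeping $m^{(t)}=0$ at free ones. By multilinearity and output symmetry, the value at the root is a bounded centred martingale as the levels are revealed. Its second moment evolves by $z\mapsto\alpha\xi(z)$. It thus converges to a variable $m$ with

$$\mathbb Em=0,\qquad \mathbb Em^2=q,$$

and $m=f(m_1,\dots,m_K)$ at a regulated root.

### 3.2 The weight of a cycle

A *link* is a pair $(f,j)$, where $j$ is an input of $f$, drawn with probability $\pi(f)/\kappa$. Each of the other inputs, called *side inputs*, carries an independent upstream tree.

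Given the link, draw the side spins independently, with their magnetizations as means. Then $\partial_jf(x)\in\{0,\pm1\}$, and we call the link, or the corresponding arc, *sensitive* if $\partial_jf(x)\ne0$. Let $g=\partial_jf(m)$ be the conditional mean of $\partial_jf(x)$, and let $b$ be the conditional probability of being sensitive. Then $|g|\le b\le1$, and $(g,b)$ has the same law as $(-g,b)$. Set

$$\lambda_k=\alpha\kappa\,\mathbb Eg^k .$$

The multilinear expansion gives $\lambda_2=\lambda$ and $\kappa\,\mathbb Eb=s$. Moreover $\lambda_k=0$ for odd $k$, and $0\le\lambda_k\le\lambda$ for even $k\ge2$.

Independently for each $\ell\ge1$, take a Poisson number of *cycles*, with mean $(\alpha\kappa)^\ell/\ell$. Each consists of $\ell$ independent links. For a cycle $c$ put $\delta_c=\prod g$ and $\beta_c=\prod b$, the products running over its links. Define

$$W=\prod_c(1+\delta_c),\tag{2}$$

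with the factors ordered by length. For cycles of bounded length we have the Poisson formula

$$\mathbb E\prod_cF(c)=\exp\sum_\ell\frac{(\alpha\kappa)^\ell}{\ell}\,\mathbb E_\ell[F-1],\tag{3}$$

where $\mathbb E_\ell$ averages over one cycle of length $\ell$. By (3), the partial products in (2) form a martingale bounded in every $L^p$, and

$$\mathbb EW^n=C^{(n)}:=\prod_{k=1}^n(1-\lambda_k)^{-\binom nk}.\tag{4}$$

Let $W_R$ be the product over cycles of length at most $R$, computed with $m^{(R)}$ in place of $m$. It is the conditional mean of $W$ given those cycles and the first $R$ levels of their trees. So $W_R\to W$ almost surely and in every $L^p$.

The same recipe, applied to the directed cycles of the actual network, defines a variable $W_R^N$.

### 3.3 Flipping a cycle

Attach to each vertex of a cycle a *downstream tree*. This is a Galton–Watson tree with Poisson$(\alpha\kappa)$ offspring whose edges are independent links. Given the links, let $\rho^{(R)}$ be the probability that no path of $R$ sensitive edges starts at the root. Let $\rho=\lim_R\rho^{(R)}$ and

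$$r_c=\frac{\beta_c+\delta_c}{2}\prod_{v\in c}\rho_v .$$

This is the probability that the cycle has two consistent states and that switching between them changes only finitely many variables. Define $r_c^{(R)}$ in the same way with $\rho^{(R)}$, but set it to zero for cycles longer than $R$. Then $r_c^{(R)}\uparrow r_c$.

Suppose now that $\alpha=1$. The mean $\bar\rho=\mathbb E\rho$ is the extinction probability of a Poisson$(s)$ branching process, so

$$\bar\rho=e^{-s(1-\bar\rho)},\qquad \nu:=s\bar\rho\in(0,1),\qquad \kappa^\ell\,\mathbb E_\ell r_c=\nu^\ell/2 .$$

Both $\sum r_c$ and $\sum\delta_c^2$ are therefore finite almost surely, and

$$G(t)=\prod_c\bigl[1+\delta_c+(t-2)r_c\bigr]=\sum_{k\ge0}w_kt^k\tag{5}$$

is an entire function with $G(2)=W$. Its coefficients are non-negative, because $1+\delta_c-2r_c\ge1-\beta_c\ge0$.

Replacing $r_c$ by $r_c^{(R)}$ defines $G_R(t)=\sum_kw_{k,R}t^k$, which makes sense for every $\alpha$. For $\alpha=1$, dominated convergence gives $G_R\to G$ locally uniformly. Hence $\sum_k|w_{k,R}-w_k|\to0$ almost surely.

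## 4. Results

Both theorems below also hold for simple networks, with the cycles of length one omitted. In the closed formulas, each factor $1-z$ arising from (3) is then replaced by $(1-z)e^z$.

### 4.1 Entropy

**Theorem 1.** *Assume (H) and $L\to\infty$. Then $Z/2^L\to W$ in distribution. More precisely, for every $\epsilon'>0$,*

$$\lim_{R\to\infty}\limsup_{N\to\infty}\ \mathbb P\bigl(|Z/2^L-W_R^N|>\epsilon'\bigr)=0.\tag{6}$$

*One has $\mathbb P(W>0)=\sqrt{1-\eta}$, where $\eta=\alpha\kappa\,\mathbb P(|g|=1)\le\lambda$. If $\alpha<1$, then $\mathbb E(Z/2^L)^n\to\mathbb EW^n$ for every real $n>0$. For integer $n$ the limit is (4).*

Equation (6) identifies the correction to the annealed value sample by sample. The theorem settles the conjectures of [4].

**Corollary.** *In the model of [4], let $0<\alpha<1$ and $0\le X\le1$. Then $\mathbb P(Z>0)\to1$, and $\ln Z-(N-M)\ln2$ converges in distribution to the almost surely finite variable $\ln W$. Moreover $\mathbb EW^n\to1$ as $n\downarrow0$. For integer $n$,*

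$$\mathbb EW^n=\prod_{\substack{2\le k\le n\\ k\ \rm even}}\Bigl(\frac{e^{-\lambda_k}}{1-\lambda_k}\Bigr)^{\binom nk},\qquad \lambda_k=2\alpha\,\mathbb E\Bigl[Xm^k+(1-X)\Bigl(\frac{1+m}2\Bigr)^k\Bigr].$$

*Proof.* An XOR link has $g=\pm m$ and an AND-OR link has $g=\pm(1\pm m)/2$. This gives $\lambda_k$, and shows that $|g|=1$ requires $|m|=1$. The probability $p=\mathbb P(|m|=1)$ satisfies

$$p=\alpha\bigl[Xp^2+(1-X)\bigl(1-(1-p/2)^2+p^2/4\bigr)\bigr]\le\alpha p .$$

So $p=0$, $\eta=0$ and $W>0$ almost surely. The limit $n\downarrow0$ follows by dominated convergence. ∎

Solving the quadratic equation for $q$ gives

$$C(\alpha,X)=\frac{e^{\Delta-1}}{\Delta},\qquad \Delta=1-\lambda=\sqrt{1-\alpha(1-X)-\alpha^2X(1-X)} .$$

As $\alpha\to1$ this tends to the value $e^{X-1}/X$ found in [4].

### 4.2 Networks without external inputs

Fix a small $\epsilon>0$, specified in section 5.2. Join two fixed points if their Hamming distance is at most $\epsilon N$, and call the connected components *clusters*. Let $Y_k$ be the number of clusters with exactly $2^k$ elements.

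**Theorem 2.** *Assume (H) and $M=N$. With probability tending to one, the size of every cluster is a power of two. For every $h:\{0,1,\dots\}\to[0,1]$,*

$$\mathbb E\prod_k(1-h(k))^{Y_k}\ \longrightarrow\ \mathbb E\exp\Bigl(-\sum_kw_kh(k)\Bigr).\tag{7}$$

*Consequently, in distribution and with all moments,*

$$Z\ \longrightarrow\ \sum_{k\ge0}2^kP_k,$$

*where, given $G$, the $P_k$ are independent Poisson variables with means $w_k$. In particular $\mathbb P(Z=0)\to\mathbb Ee^{-G(1)}$.*

Formula (3) extends to products of values $G(t)$ with $t\ge0$, because the partial products are bounded in $L^2$. It gives $\mathbb EG(t)=(1-\nu)^{1-t/2}$. The mean number of clusters thus tends to $\sqrt{1-\nu}$. With Jensen's inequality we get

$$0<\lim_N\mathbb P(Z>0)\le1-e^{-\sqrt{1-\nu}}<1-1/e .$$

Given $G$, the $j$th cumulant of the limit is $G(2^j)$. Hence

$$\lim_N\mathbb EZ^n=\sum_{\mathcal P}\mathbb E\prod_{B\in\mathcal P}G\bigl(2^{|B|}\bigr),$$

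where $\mathcal P$ runs over the partitions of $\{1,\dots,n\}$. For example,

$$\mathbb EZ^2\to\frac1{1-\lambda}+\frac1{1-\nu},$$

$$\mathbb EZ^3\to\frac1{(1-\lambda)^3}+\frac3{(1-\lambda)(1-\nu)(1-\lambda\bar\rho)}+\frac1{(1-\nu)^3}.$$

In the Poisson Kauffman ensemble $q=\bar\rho$ and $\lambda=\nu$, and the first formula is the second moment found in [5].

The exclusion of parities in (H) is necessary for Theorem 2. For parities $Z$ is zero or a power of two, whereas the law above gives positive probability to $Z=3$.

## 5. General calculation of the moments

Given $n$ configurations, or replicas, the *type* of variable $i$ is $\tau_i=(x_i^1,\dots,x_i^n)\in\Omega=\{\pm1\}^n$. For a law $\mu$ on $\Omega$, let $T\mu$ be the law of the output type when $f\sim\pi$ is applied, replica by replica, to independent inputs with types drawn from $\mu$. The map $T$ is smooth on the simplex. Let $u$ be the uniform law on $\Omega$.

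If the vector of type counts is $\mathbf k=N\mu$, all the replicas are fixed points with probability $\prod_{i\ \rm regulated}T\mu(\tau_i)$. Summing over configurations, as in [4, 5, 10], gives

$$2^{-nL}\,\mathbb E\#\{n\text{-tuples of fixed points with counts }\mathbf k\}=\mathbb P(\mathbf A_{\mathbf k}=\mathbf k).\tag{8}$$

Here $\mathbf A_{\mathbf k}$ is the sum of independent multinomial vectors $\mathrm{Mult}(L,u)$ and $\mathrm{Mult}(M,T(\mathbf k/N))$. By Hoeffding's inequality, (8) is exponentially small outside any neighbourhood of the solutions of

$$\mu=\alpha T\mu+(1-\alpha)u.\tag{9}$$

### 5.1 The saddle points

Let $\mu_n$ be the law of $n$ spins which, given $m$, are independent with mean $m$. It solves (9). Since $q<1$ and some function is non-constant, both $\mu_n$ and $T\mu_n$ have full support.

**Lemma 1.** *Let $\mu$ solve (9). If $\alpha=1$, assume also that no two coordinates are equal $\mu$-almost surely. Then $\mu=\mu_n$.*

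*Proof.* The law $\mu$ is invariant under a global flip. Each pair overlap solves $z=\alpha\xi(z)$, and hence equals $q$. This proves the cases $n\le2$. We take $n\ge3$ and argue by induction.

We use the recursive tree process associated with $\mu$ [11, 12]. Draw the functions on the levels of $\mathcal T$ numbered less than $t$. Give independent types of law $\mu$ to the vertices of level $t$, give uniform types to the free vertices on earlier levels, and propagate to the root. By (9) these laws are consistent in $t$. They define types on the whole tree, and the subtrees of the root are independent copies of the whole process.

The root type $\sigma$ satisfies $\mathbb E[\sigma^a|\mathcal T]=\lim_t m^{(t)}=m$. The process associated with $\mu_p$ can be realized by drawing at each vertex of level $t$, given $\mathcal T$, $p$ independent spins whose mean is the magnetization of that vertex. Its root spins are therefore independent given $\mathcal T$. By induction, any $n-1$ of the $\sigma^a$ are independent given $\mathcal T$.

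Put $v=1-m^2$ and $\hat\sigma^a=(\sigma^a-m)/\sqrt v$, with $\hat\sigma^a=0$ if $v=0$. It suffices to show that

$$\gamma=\mathbb E\Bigl[\prod_{a=1}^n\hat\sigma^a\,\Big|\,\mathcal T\Bigr]$$

vanishes. The Cauchy–Schwarz inequality, applied to $\hat\sigma^1$ and $\hat\sigma^2\cdots\hat\sigma^n$, gives $|\gamma|\le1$. At a free root $\gamma=0$.

At a regulated root with $v>0$, expand $f$ around the magnetizations of its inputs:

$$\hat\sigma^a=\sum_{S\ne\emptyset}e_S\prod_{j\in S}\hat\sigma_j^a,\qquad e_S=\frac{\partial_Sf(m_1,\dots,m_K)}{\sqrt v}\prod_{j\in S}\sqrt{v_j},\qquad\sum_{S\neq\emptyset}e_S^2=1 .$$

Multiply these expansions over $a$. A term has zero conditional mean unless each input occurs in all the replicas or in none. Hence

$$\gamma=\sum_{S\ne\emptyset}e_S^{\,n}\prod_{j\in S}\gamma_j,\qquad v|\gamma|\le\sum_{S\ne\emptyset}(\partial_Sf)^2\prod_{j\in S}v_j|\gamma_j|.\tag{10}$$

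The derivative $\partial_Sf$ involves only inputs outside $S$. For given $f$, its mean square is $\sum_{S'\supseteq S}\hat f(S')^2q^{|S'\setminus S|}$. So $\theta=\mathbb E[v|\gamma|]$, which lies in $[0,1-q]$, satisfies

$$\theta\le\alpha\bigl[\xi(q+\theta)-\xi(q)\bigr],\qquad\text{that is,}\qquad q+\theta\le\alpha\xi(q+\theta).$$

By (1), either $\theta=0$ and we are done, or $\alpha=1$ and $\theta=1-q$.

In the second case $|\gamma|=1$ almost surely on $\{v>0\}$. As $n\ge3$, (10) then forces exactly one $e_S$ to be non-zero. With positive probability the root function is not a parity and all its inputs have $|m_j|<1$. On this event $|m|<1$, and

$$f(x)-m=\mathrm{const}\cdot\prod_{j\in S}(x_j-m_j)$$

on the whole cube. Taking signs gives $f=\pm\prod_{j\in S}x_j$, a contradiction. ∎

### 5.2 Fluctuations around the saddle point

Suppose first that $\alpha=1$, and put $\phi(z)=(1-\xi(1-2z))/2$. Since $\phi'(0)=s>1$, we can fix $\epsilon>0$ and $s'>1$ such that, for large $N$,

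$$M\phi(d/N)\ge s'd\qquad(0\le d\le2\epsilon N).\tag{11}$$

In particular $2\epsilon<(1-q)/2$. By (8), the expected number of ordered pairs of fixed points at distance $d$ is $4^L\,\mathbb P(A=d)$, where $A=\mathrm{Bin}(L,\frac12)+\mathrm{Bin}(M,\phi(d/N))$. For $d\le2\epsilon N$,

$$\mathbb P(A=d)\le s'^{\,d}\,\mathbb Es'^{\,-A}\le\Bigl(\frac{1+1/s'}2\Bigr)^L\zeta^d,\qquad\zeta=s'e^{1-s'}<1.\tag{12}$$

For $\alpha=1$ we call a tuple *separated* if all its pair distances exceed $\epsilon N$. For $\alpha<1$ every tuple counts as separated.

**Lemma 2.** *The expected number of separated $n$-tuples of fixed points is $(C^{(n)}+o(1))2^{nL}$. All but $o(2^{nL})$ of it comes from configurations whose type counts are $N(1-\alpha)u+o(N)$ on the free variables and $N\alpha T\mu_n+o(N)$ on the regulated ones.*

*Proof.* By Lemma 1 and compactness, only a neighbourhood of $\mu_n$ contributes to the sum of (8) over separated tuples. Hoeffding's inequality, applied to each of the two multinomial vectors, gives the second statement.

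Let $B$ be the Jacobian matrix of $T$ at $\mu_n$, with $T$ written as a power series in the entries of $\mu$. Then $B_{\sigma\sigma'}/\kappa$ is the probability that a link with side types of law $\mu_n$ sends type $\sigma'$ to type $\sigma$. Thus $\kappa^{-\ell}\operatorname{tr}B^\ell$ is the mean number of consistent assignments of types to a cycle of length $\ell$.

Given its side spins, one replica has $1+\prod\partial_jf(x)$ consistent assignments. The replicas are independent given the links, so

$$\operatorname{tr}B^\ell=\kappa^\ell\,\mathbb E_\ell(1+\delta_c)^n .$$

The columns of $B$ sum to $\kappa$. Its restriction $T'$ to vectors of zero sum, a space of dimension $D=2^n-1$, therefore satisfies

$$\operatorname{tr}(\alpha T')^\ell=\sum_{k=1}^n\binom nk\lambda_k^\ell\qquad(\ell\ge1).$$

So $\alpha T'$ has the eigenvalues $\lambda_k$ with multiplicities $\binom nk$, and $\det(I-\alpha T')=1/C^{(n)}>0$.

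By the inverse function theorem, equation (9) with $M/N$ in place of $\alpha$ has a solution $\tilde\mu_N\to\mu_n$. For $\mathbf k/N$ near $\mu_n$ we also have $|\mathbf k-\mathbb E\mathbf A_{\mathbf k}|\ge c_1|\mathbf k-N\tilde\mu_N|$. Here and below, $c_1$ and $c_2$ are positive constants that may change from line to line.

The entries of $T(\mathbf k/N)$ are bounded below in this neighbourhood. Stirling's formula and Hoeffding's inequality then give

$$\mathbb P(\mathbf A_{\mathbf k}=\mathbf k)\le c_2N^{-D/2}\exp\bigl(-c_1|\mathbf k-\mathbb E\mathbf A_{\mathbf k}|^2/N\bigr).\tag{13}$$

Write $\mathbf k=N\tilde\mu_N+\sqrt N\,y$. For bounded $y$, the multinomial local limit theorem gives

$$\mathbb P(\mathbf A_{\mathbf k}=\mathbf k)=N^{-D/2}\bigl[\varphi((I-\alpha T')y)+o(1)\bigr],$$

where $\varphi$ is a fixed Gaussian probability density. By (13) and dominated convergence, the sum over $\mathbf k$ tends to $\int\varphi((I-\alpha T')y)\,dy=C^{(n)}$. ∎

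### 5.3 Moments conditioned on the cycles

Given a configuration $x$, call a directed cycle of the network *$R$-flippable* if its length is at most $R$, all its arcs are sensitive, and no path of $R$ sensitive arcs leads away from it. Let $J_R(x)$ be the number of such cycles.

**Lemma 3.** *Fix $n\ge0$, $R\ge1$, a bounded continuous function $\chi$ and a bounded function $H$. With the sum running over separated tuples of fixed points,*

$$2^{-nL}\,\mathbb E\Bigl[\chi(W_R^N)\sum_{x^1,\dots,x^n}\prod_aH(J_R(x^a))\Bigr]\to\mathbb E\Bigl[\chi(W_R)\Bigl(\sum_k2^kw_{k,R}H(k)\Bigr)^n\Bigr].\tag{14}$$

**Lemma 4.** *If $M=N$, then $\sup_N\mathbb EZ^n<\infty$ for every $n$.*

These lemmas are proved in appendices A and B.

## 6. From the moments to the distribution

The constants (4) can grow doubly exponentially in $n$, so the usual method of moments does not apply. We use the function $\chi$ as a cutoff. From now on $\chi$ takes values in $[0,1]$, equals $1$ on $[0,Q]$ and vanishes beyond $Q+1$. Since $\mathbb EW_R=1$, the case $n=0$ of (14) gives

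$$\limsup_N\mathbb E[1-\chi(W_R^N)]\le1/Q.\tag{15}$$

### 6.1 Validity of the annealed approximation

*Proof of Theorem 1.* Since $L\to\infty$, (12) shows that non-separated pairs contribute $o(4^L)$ to $\mathbb EZ^2$. Apply (14) with $H=1$ and $n=0,1,2$, using the test functions $w^2\chi(w)$, $w\chi(w)$ and $\chi(w)$ respectively. As $G_R(2)=W$, we obtain

$$\mathbb E\bigl[\chi(W_R^N)(Z/2^L-W_R^N)^2\bigr]\to\mathbb E\bigl[\chi(W_R)(W-W_R)^2\bigr]\le\mathbb E(W-W_R)^2 .$$

Let $R\to\infty$ and then $Q\to\infty$, using (15). This proves (6). Since $W_R^N\to W_R$ in distribution and $W_R\to W$, it also proves $Z/2^L\to W$.

For $\alpha<1$, Lemma 2 bounds every integer moment of $Z/2^L$. All positive moments therefore converge.

Finally, $\sum\delta_c$ converges almost surely, being an $L^2$-bounded martingale, and $\sum\delta_c^2<\infty$. Hence $W=0$ only if some $\delta_c=-1$. The number of such cycles is Poisson with mean $\sum_\ell\eta^\ell/(2\ell)$, so $\mathbb P(W>0)=\sqrt{1-\eta}$. ∎

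### 6.2 The special case $M=N$

We first give a precise form to the picture of clusters described in [5]. Let $\mathcal E_R$ be the event that every fixed point $x$ has exactly $2^{J_R(x)}$ fixed points within distance $R$, itself included, and none at a distance in $(R,2\epsilon N]$.

**Lemma 5.** $\limsup_N\mathbb P(\mathcal E_R^c)\le\zeta^R/(1-\zeta)$.

*Proof.* By (12), the probability that two fixed points are at a distance in $(R,2\epsilon N]$ is at most $\zeta^R/(1-\zeta)$. Assume that no two are.

Let $U$ be the set of vertices reachable by at most $R$ arcs from a cycle of length at most $R$. Every vertex of $U$ has an input in $U$. By the sparsity estimates of appendix A, with probability tending to one $|U|\le\epsilon N$ and no variable has two inputs in $U$, counted with multiplicity.

Flipping a set $S\subseteq U$ in a fixed point $x$ then changes the value of $f_i$ exactly when $i$ receives a sensitive arc from $S$. So the flip gives a fixed point exactly when $S$ equals the set of heads of the sensitive arcs starting in $S$. Following inputs backwards, we see that such an $S$ consists of some fully sensitive cycles together with all their descendants along sensitive arcs.

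Each family of $R$-flippable cycles therefore gives a distinct fixed point. Its distance from $x$ is at most $|U|$, and hence at most $R$.

Conversely, suppose a fixed point differs from $x$ on a set $S$ with $|S|\le R$. Every vertex of $S$ has an input in $S$, so $S\subseteq U$. The cycles in $S$ are then $R$-flippable. ∎

*Proof of Theorem 2.* On $\mathcal E_R$, and for large $N$, the cluster of $x$ has $2^{J_R(x)}$ elements. Since $R$ is arbitrary, the first statement follows. On the same event, a tuple is separated exactly when its members lie in distinct clusters.

Let $\Pi=\prod_k(1-h(k))^{Y_k}$. Let $V_n$ be the sum on the left of (14) with $H(k)=2^{-k}h(k)$. Give the weight $h(k)$ to each cluster of size $2^k$. On $\mathcal E_R$, the quantity $V_n/n!$ is the $n$th elementary symmetric function of these weights. Bonferroni's inequalities then give, for every $p\ge1$,

$$\Bigl|\Pi-\sum_{n<p}\frac{(-1)^nV_n}{n!}\Bigr|\le\frac{V_p}{p!}.$$

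We multiply by $\chi(W_R^N)$ and average. Since $V_n\le Z^n$, Lemmas 4 and 5 and the Cauchy–Schwarz inequality bound the contribution of $\mathcal E_R^c$ by $O_p(\zeta^{R/2})$ as $N\to\infty$. With $\Lambda_R=\sum_kw_{k,R}h(k)$, Lemma 3 yields

$$\limsup_N\Bigl|\mathbb E[\chi(W_R^N)\Pi]-\mathbb E\Bigl[\chi(W_R)\sum_{n<p}\frac{(-\Lambda_R)^n}{n!}\Bigr]\Bigr|\le\frac{\mathbb E[\chi(W_R)\Lambda_R^p]}{p!}+O_p(\zeta^{R/2}).$$

As $R\to\infty$ we have $\Lambda_R\to\Lambda=\sum_kw_kh(k)$ almost surely. Also $0\le\Lambda_R\le G_R(2)=W$, so dominated convergence applies. Wherever $\chi(W)\ne0$ we have $\Lambda\le Q+1$. Using (15) and $\mathbb EW=1$, we conclude that

$$\limsup_N\bigl|\mathbb E\Pi-\mathbb Ee^{-\Lambda}\bigr|\le\frac{2(Q+1)^p}{p!}+\frac2Q .$$

Letting $p\to\infty$ and then $Q\to\infty$ proves (7).

The choice $h(k)=1-z^{2^k}$, with $0\le z\le1$, gives convergence of the generating function of $Z$. The limit variable is finite almost surely because $\sum_k2^kw_k=W<\infty$. Lemma 4 gives convergence of the moments. ∎

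## 7. Conclusions

We have determined the limit law of the number of fixed points in two regimes. With many external inputs, short directed cycles account for all the fluctuations of $Z/\mathbb EZ$. In the model of [4] the annealed entropy is then correct up to the random term $\ln W$, for every $\alpha<1$ and every $X$. In the chaotic phase without inputs, the same cycles set the intensities of a Poisson family of clusters. This supplies the chaotic counterpart of the frozen-phase distribution of [5].

For $\alpha=1$ our theorems do not cover the critical point $s=1$, ensembles of odd functions only, or a bounded positive number of free variables.

## Appendix A. Short cycles in the presence of $n$ fixed points

We prove Lemma 3. Take any sequence of type configurations $\tau$ whose counts are as in Lemma 2, and let $\mu$ be the empirical law of the types. Let $\mathbb P_\tau$ be the law of the network conditioned on all $n$ replicas being fixed points. For $n=0$ this is the original law.

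Under $\mathbb P_\tau$ the regulated variables still choose their rules independently. Variable $i$ chooses $f$ and a prescribed list of inputs with probability

$$\frac{\pi(f)\,N^{-K}}{T\mu(\tau_i)}\tag{16}$$

if the types are consistent with $f$, and with probability zero otherwise. The denominator is bounded below.

**Sparsity.** All moments of $K$ are finite. So a fixed directed multigraph with $v$ vertices and $e$ arcs has $O(N^{v-e})$ copies on average. This has two consequences. The expected number of vertices within a bounded undirected distance of the cycles of length at most $R$ is $O(1)$. With probability tending to one, no subgraph of bounded size has more arcs than vertices. The neighbourhoods of these cycles thus have tight total size, and with high probability they are disjoint and each contains a single cycle.

**Counting neighbourhoods.** A *pattern* consists of:

- a cycle of length at most $R$, with its functions;
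- the upstream trees of its side inputs, cut at level $R$;
- its downstream trees to depth $R$, with their functions and side inputs;
- consistent types on all these vertices.

The *boundary* consists of the upstream vertices of level $R$ and the side inputs of downstream vertices. Only their types are prescribed.

A vertex of type $\sigma$ with a prescribed function can be placed in $(1+o(1))N\alpha T\mu_n(\sigma)$ ways. This cancels the denominator of (16). A free vertex can be placed in $N(1-\alpha)2^{-n}+o(N)$ ways, and a boundary vertex in $(1+o(1))N\mu_n(\sigma)$ ways. The pattern has as many arcs as vertices, so the powers of $N$ cancel.

We must also exclude further arcs out of each vertex whose children are prescribed. The variables outside the pattern choose independently, and each reads a given vertex with probability $O(1/N)$. Sum (16) over these variables. Each list of input types has exactly one output type, so the same cancellation gives the total $\alpha\kappa+o(1)$, whatever the type of the vertex being read. Each such vertex therefore contributes a factor $e^{-\alpha\kappa}$.

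The expected number of occurrences of the pattern thus tends to

$$\frac{e^{-\alpha\kappa v_0}}{|\mathrm{Aut}|}\prod_{\rm functions}\alpha\pi(f)\prod_{\rm free}\frac{1-\alpha}{2^n}\prod_{\rm boundary}\mu_n(\sigma).\tag{17}$$

Here $v_0$ is the number of vertices with prescribed children and $\mathrm{Aut}$ is the automorphism group of the pattern.

For several disjoint patterns the same count gives the product of the expressions (17). Overlapping patterns on distinct cycles contribute $O(1/N)$. By factorial moments and tightness, the patterns converge to a Poisson process with intensity (17).

**Identifying the limit.** Attach an independent upstream tree to each boundary vertex. Realize its type as $n$ independent spins whose mean is the magnetization of that tree. Then (17) is the intensity of section 3, with conditionally independent side spins in each replica, summed over all consistent assignments on the cycle.

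Given the links, each replica contributes the total weight $1+\delta_c$. The part of this weight in which the cycle is $R$-flippable is

$$\mathbb E\Bigl[\Bigl(1+\prod\partial_jf(x)\Bigr)\prod|\partial_jf(x)|\ \Big|\ \text{links}\Bigr]\prod_{v\in c}\rho_v^{(R)}=(\beta_c+\delta_c)\prod_{v\in c}\rho_v^{(R)}=2r_c^{(R)} .$$

Multiplying a finite Poisson intensity by $F$ multiplies the law of the process by $\prod_cF(c)/\mathbb E\prod_cF(c)$. We take $F=(1+\delta_c)^n$. For $t_1,\dots,t_n\in[0,1]$ this gives

$$\mathbb E_\tau\Bigl[\chi(W_R^N)\prod_at_a^{J_R(x^a)}\Bigr]\to\frac{\mathbb E\bigl[\chi(W_R)\prod_aG_R(2t_a)\bigr]}{\mathbb EW^n}.\tag{18}$$

The cycles longer than $R$ are independent of the rest, and their contribution cancels between numerator and denominator.

Since the $J_R(x^a)$ are tight, we may extract coefficients in (18) and sum them against $\prod_aH(k_a)$. The convergence holds along every admissible sequence $\tau$. We may therefore sum over $\tau$ using Lemma 2, whose total weight $C^{(n)}=\mathbb EW^n$ cancels the denominator. This proves (14). ∎

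**Simple networks.** A repeated input is one more subgraph with as many arcs as vertices. The same count shows that the number of repeated inputs is asymptotically Poisson with mean $\alpha\,\mathbb E\binom K2$, for every $n$, and independent of the patterns. A self-input is a cycle of length one.

We may thus insert the indicator of simplicity in (18). Dividing by the limiting probability of simplicity, which is positive, gives (14) for simple networks with the cycles of length one omitted. The bounds in (12) and in Lemmas 4 and 5 change by at most a constant factor, so the proofs of section 6 apply.

## Appendix B. Higher order moments for $M=N$

We prove Lemma 4. By Lemma 1, the solutions of (9) are indexed by the partitions of the replicas. Replicas in the same block coincide, and the representatives of the $p$ blocks have law $\mu_p$. It suffices to bound the sum of (8) over a small neighbourhood of one such solution.

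Let $\Omega_0\cong\{\pm1\}^p$ be the set of types that are constant on blocks. Let $e(\sigma)$ be the number of pairs of replicas that lie in a common block and disagree in $\sigma$. Then $e=0$ on $\Omega_0$, and $1\le e\le n^2$ elsewhere. Write $\mathbf k=(\mathbf k_0,\mathbf k_1)$ for the counts inside and outside $\Omega_0$, and set $d=\sum_\sigma e(\sigma)k_\sigma$.

The variable $\sum_\sigma e(\sigma)(\mathbf A_{\mathbf k})_\sigma$ is a sum of $N$ independent terms in $[0,n^2]$. Applying (11) to each pair within a block shows that its mean is at least $s'd$. By Chernoff's bound, $\mathbf A_{\mathbf k}$ agrees with $\mathbf k_1$ outside $\Omega_0$ with probability at most $e^{-c_1d}$.

Given this agreement, the rest of $\mathbf A_{\mathbf k}$ is multinomial with $N'\ge N-d$ trials. Since $T$ is Lipschitz and preserves laws supported on $\Omega_0$, its probability vector is $T(\mathbf k_0/N')+O(d/N)$, where $T$ now acts on $p$ replicas.

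The proof of Lemma 2 shows that $I-T'$ is invertible at $\mu_p$. So $\mathbf k_0$ lies at distance at least $c_1|\mathbf k_0-N'\mu_p|-c_2d$ from the mean of this multinomial vector. The Gaussian bound (13), summed over $\mathbf k_0$, is then at most $c_2(1+d)^{2^p}$.

There are at most $(1+d)^{2^n}$ vectors $\mathbf k_1$ with a given value of $d$. The neighbourhood therefore contributes at most

$$c_2\sum_{d\ge0}(1+d)^{2^{n+1}}e^{-c_1d}<\infty,$$

uniformly in $N$. ∎
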